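# Uniformization by tube domains without the holonomy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catanese and Di Scala proved that a compact complex manifold with ample canonical bundle is uniformized by a bounded symmetric domain of tube type if and only if it carries a slope zero tensor $\psi$. We give a short proof of this theorem and of its refinements. The curvature of the Kähler–Einstein metric is, up to a constant, the inverse of the fibrewise Hessian of $\log\psi$, so it is parallel because $\psi$ is. Conversely, a determinant of the curvature is a slope zero tensor. The proof uses neither the Berger–Simons theorem nor the Korányi–Vági theorem, and it needs no de Rham splitting of the unknown universal cover.

## 1. Introduction

Let $X$ be a connected compact complex manifold of dimension $n\ge1$, with holomorphic tangent bundle $T$. For $m\ge1$ put
$$E_m=S^{mn}T^*\otimes(\det T)^{\otimes m}=S^{mn}(\Omega^1_X)(-mK_X).$$
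A *slope zero tensor of weight $m$* is a nonzero holomorphic section of $E_m$. A *semispecial tensor* is a nonzero holomorphic section of $E_1\otimes\eta$, where $\eta$ is a line bundle with $\eta^2\cong\mathcal O_X$; we give it weight $m=1$. The value $\psi_p$ of such a tensor at $p$ is a homogeneous polynomial of degree $mn$ on $T_p$ with values in a line. We regard it as a scalar polynomial, defined up to a nonzero factor.

We write $X=\Omega/\Gamma$ when $X$ is the quotient of $\Omega$ by a discrete cocompact subgroup $\Gamma\subset\operatorname{Aut}\Omega$ acting freely. The irreducible factors of a bounded symmetric domain $\Omega$ are denoted by $\Omega_j$, their ranks by $r_j$, and their dimensions by $n_j$.

**Theorem** (Catanese–Di Scala [CD1, Theorems 1.1–1.3]).

**(a)** *$K_X$ is ample and $X$ has a slope zero tensor if and only if $X=\Omega/\Gamma$ with $\Omega$ a bounded symmetric domain of tube type.*

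**(b)** *$K_X$ is ample and $X$ has a semispecial tensor if and only if $X=\Omega/\Gamma$ with $\Omega$ of tube type and $r_j\mid n_j$ for all $j$.*

**(c)** *In either case, if the tensor $\psi$ has weight $m$, then at every point $p$*
$$\psi_p=c\prod_j N_j^{\,mn_j/r_j},\qquad c\neq0,$$
*where the $N_j$ are pairwise non-proportional irreducible polynomials of degrees $r_j$. For $X$ of the given dimension $n$, these degrees and multiplicities determine $\Omega$.*

**(d)** *In either case, $\Omega$ is the polydisk if and only if $\psi_p$ is the $m$-th power of a squarefree polynomial. In particular, $X$ is uniformized by the polydisk if and only if $K_X$ is ample and $X$ has a semispecial tensor with every $\psi_p$ squarefree.*

### Previous proofs

Catanese and Franciosi [CF1] treated the polydisk in dimension at most three. The general proof in [CD1] starts from the Kähler–Einstein metric, for which $\psi$ is parallel by the Bochner principle. It then has three steps.

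1. The universal cover is split by de Rham's theorem. Its non-symmetric factors are excluded using the Berger–Simons holonomy theorem [B, S] and Di Scala's appendix to [CF1].
2. The Korányi–Vági classification of semi-invariant polynomials [KV] is used to exclude the factors not of tube type and to identify $\psi_p$.
3. For the converse, a tensor is written down on each irreducible tube. Its invariance is checked on generators of the automorphism group, and permutations of the factors are then taken into account.

The later extensions to orbifolds and klt varieties [C, GP1, GP2, CF2] also go through the holonomy decomposition and its classification. Olmos [O] gave a geometric proof of the Berger–Simons theorem, but it remains a substantial input. I know of no earlier proof of the Theorem that avoids it.

### What is new

We keep the Kähler–Einstein metric and the Bochner principle, and replace all three steps.

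Steps 1 and 2 are replaced by differentiating once the equation which says that the curvature annihilates $\psi$. This gives an explicit formula for the curvature in terms of $\psi$, equation (5) below. Local symmetry and the uniqueness of $\psi$ follow at once. Tube type follows by maximizing $|\psi_p|$ on the unit sphere.

Step 3 is replaced by a single tensor $\Theta$, a determinant of the curvature. It is defined on $X$ itself, so there is no invariance to check. It has weight $2$, and every slope zero tensor of weight $m$ satisfies $\psi^2=c\,\Theta^m$.

Two older ideas lie behind this. Formula (5) is a counterpart of Koecher's formula expressing the quadratic representation of a Jordan algebra as the inverse Hessian of minus the logarithm of its norm; see [FK, Chapters II–III], and [M] for related uses of logarithmic differentiation. The curvature of a locally symmetric manifold was viewed as a holomorphic tensor in [KO] and [CD2].

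## 2. Notation and classical facts

On a Kähler manifold, let $\langle x,y\rangle$ be the Hermitian product on $T$, linear in $x$. Let $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$ be the curvature. For $x,y,z,v\in T_p$ put
$$\{x\,y\,z\}=-R(x,\bar y)z,\qquad Q_vy=\{v\,y\,v\}.$$
The triple product is linear in $x,z$ and antilinear in $y$, and it determines $R$. The Kähler symmetries say that
$$\langle\{x\,y\,z\},w\rangle\ \text{ is symmetric in }x,z\text{ and symmetric in }y,w.\tag{1}$$
The Einstein equation $\operatorname{Ric}=-g$ says that
$$\operatorname{tr}\big(z\mapsto\{x\,y\,z\}\big)=\langle x,y\rangle.\tag{2}$$

We quote the following standard results.

**F1** (Aubin [A], Yau [Y]). If $K_X$ is ample, then $X$ has a Kähler metric with $\operatorname{Ric}=-g$. The converse holds by Kodaira's embedding theorem.

**F2** (Cartan, Harish-Chandra; [H, Chapters IV and VIII]). The complete simply connected Kähler manifolds with $\nabla R=0$ and $\operatorname{Ric}=-g$ are exactly the bounded symmetric domains with their Bergman metrics.

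**F3** (The Jordan description of tube type; [L, §§2, 3, 10], [FK, Chapter X]; see also [CN, Appendix]). Let $V$ be a tangent space of a bounded symmetric domain $\Omega$. The triple product above, formed with the Bergman metric, is the Jordan triple product of $\Omega$. The domain is of tube type if and only if some $e\in V$ satisfies
$$\{e\,e\,x\}=2x\quad\text{for all }x\in V.$$
In that case $V$ is the complexification of a Euclidean Jordan algebra $A$ with unit $e$, the domain is biholomorphic to the tube over the positive cone of $A$, and
$$Q_vy=2P(v)y^*.$$
Here $*$ is conjugation with respect to $A$, and $P(v)z=2v(vz)-v^2z$. The simple ideals $A_j$ of $A$ correspond to the factors $\Omega_j$ and have rank $r_j$ and dimension $n_j$.

The last fact is not needed for part (a).

**F4** (Simple Euclidean Jordan algebras). The norm $N$ of such an algebra of rank $r$ and dimension $d$ is a polynomial of degree $r$, irreducible over $\mathbb C$ [J, Chapter VI]. It satisfies $\det P(v)=N(v)^{2d/r}$ [FK, Proposition III.4.2]. The algebras are [FK, Chapter V]:

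- $\mathbb R$, with $r=d=1$;
- one algebra of rank $2$ in each dimension $d\ge3$;
- the Hermitian $r\times r$ matrices, $r\geq 3$, over $\mathbb R,\mathbb C,\mathbb H$, or over $\mathbb O$ when $r=3$. Here $d=r+a\binom r2$ with $a=1,2,4,8$ respectively.

Thus $(r,d)$ determines the algebra, and $d=r$ only for $\mathbb R$, which corresponds to the disk.

## 3. The tensor determines the curvature

In this section $X$ has a Kähler metric with $\operatorname{Ric}=-g$, and $\psi$ is a slope zero tensor of weight $m$. Fix $p\in X$ and put
$$f=\psi_p,\qquad \varphi=\tfrac1m\log f.$$
The complex derivatives $d\varphi_v$ and $d^2\varphi_v$ are taken in the vector space $T_p$. They are well defined wherever $f(v)\ne0$, and do not change when $f$ is multiplied by a constant.

The first lemma is the usual Bochner principle [K]. We include its proof.

**Lemma 1.** *The tensor $\psi$ is parallel. In particular $f\neq0$, and whenever $f(v)\ne0$,*
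$$d\varphi_v(\{x\,y\,v\})=\langle x,y\rangle\qquad\text{for all }x,y\in T_p.\tag{3}$$

*Proof.* An endomorphism $B$ of $T_p$ acts on the fibre of $E_m$ by
$$(B\cdot f)(v)=m(\operatorname{tr}B)f(v)-df_v(Bv).$$
The curvature of $E_m$ is this action of $R(x,\bar y)$. By Euler's formula, $B=\mathrm{Id}$ acts as zero.

Let $u_1,\dots,u_n$ be a unitary basis of $T_p$. By (1) and (2),
$$\sum_i\langle\{u_i\,u_i\,z\},w\rangle=\sum_i\langle\{z\,w\,u_i\},u_i\rangle=\langle z,w\rangle .$$
So $\sum_iR(u_i,\bar u_i)=-\mathrm{Id}$, which acts as zero on $E_m$. Since $\psi$ is holomorphic,
$$\sum_i(\partial\bar\partial|\psi|^2)(u_i,\bar u_i)=|\nabla\psi|^2-\sum_i\langle R(u_i,\bar u_i)\cdot\psi,\psi\rangle=|\nabla\psi|^2 .$$
The left side is a constant multiple of the Laplacian of $|\psi|^2$, so its integral over $X$ vanishes. Hence $\nabla\psi=0$.

It follows that $R(x,\bar y)\cdot f=0$ for all $x,y$. By (2), this reads $df_v(\{x\,y\,v\})=m\langle x,y\rangle f(v)$, which is (3). ∎

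The next lemma is the main step.

**Lemma 2.** *If $f(v)\ne0$, then $Q_v$ is bijective, and for all $x,y\in T_p$,*
$$d\varphi_v(Q_vy)=\langle v,y\rangle,\tag{4}$$
$$d^2\varphi_v(x,Q_vy)=-\langle x,y\rangle.\tag{5}$$
*Consequently $\nabla R=0$.*

*Proof.* Setting $x=v$ in (3) gives (4). Differentiate (4) with respect to $v$ in the direction $x$, using $\{v\,y\,x\}=\{x\,y\,v\}$:
$$d^2\varphi_v(x,Q_vy)+2\,d\varphi_v(\{x\,y\,v\})=\langle x,y\rangle .$$
By (3) the second term equals $2\langle x,y\rangle$. This proves (5). Since $\langle\ ,\ \rangle$ is nondegenerate, (5) shows that the antilinear map $Q_v$ is bijective and that the bilinear form $d^2\varphi_v$ is nondegenerate.

Therefore (5) determines $\{v\,y\,v\}$ from the Hermitian product and the line $\mathbb Cf$, for all $v$ in the dense set $\{f\ne0\}$. By continuity and polarization in $v$, these data determine the whole triple product. Parallel transport along any path preserves the Hermitian product and, by Lemma 1, the tensor $\psi$. So it preserves the triple product, that is, $\nabla R=0$. ∎

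**Lemma 3.** *There is $e\in T_p$ with $\{e\,e\,x\}=2x$ for all $x\in T_p$.*

*Proof.* Let $u$ maximize $|f|$ on the unit sphere of $T_p$. Then $f(u)\neq0$. The real part of $d\varphi_u$ vanishes on the complex hyperplane $u^\perp$, and hence so does $d\varphi_u$. Euler's formula gives $d\varphi_u(u)=n$. Thus $d\varphi_u=n\langle\,\cdot\,,u\rangle$. By (3) and (1),
$$\langle x,y\rangle=n\langle\{x\,y\,u\},u\rangle=n\langle\{u\,u\,x\},y\rangle$$
for all $x,y$. Take $e=\sqrt{2n}\,u$. ∎

## 4. Proof of the Theorem

### Part (a)

Suppose that $K_X$ is ample and that $X$ has a slope zero tensor. Give $X$ the metric of F1. Its universal cover $\Omega$ is complete, and $\nabla R=0$ by Lemma 2. So $\Omega$ is a bounded symmetric domain by F2. It is of tube type by Lemma 3 and F3. Thus $X=\Omega/\Gamma$, where $\Gamma$ is the group of deck transformations.

Conversely, let $X=\Omega/\Gamma$ with $\Omega$ of tube type. The Bergman metric descends to $X$ and satisfies $\operatorname{Ric}=-g$ and $\nabla R=0$. In particular $K_X$ is ample. For a unitary basis $u_1,\dots,u_n$ of $T_p$, put
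$$\Theta_p(v)=\det\big(\langle Q_vu_i,u_k\rangle\big)_{i,k}\;(u_1\wedge\dots\wedge u_n)^{\otimes2}.$$
A unitary change of basis $U$ multiplies the determinant by $\overline{\det U}^{\,2}$ and the last factor by $(\det U)^2$. So $\Theta_p$ is independent of the basis. It is a homogeneous polynomial of degree $2n$ in $v$, so $\Theta$ is a section of $E_2$.

The metric and its curvature are parallel, so $\Theta$ is parallel. It is therefore holomorphic, since $\bar\partial=\nabla^{0,1}$. By F3,
$$\Theta_p(v)=c\,\det P(v)\quad\text{with }c\ne0,\tag{6}$$
and $P(e)=\mathrm{Id}$. Hence $\Theta\neq0$, and $\Theta$ is a slope zero tensor of weight $2$. This proves (a).

### Part (c) for slope zero tensors

Keep the Bergman metric on $X=\Omega/\Gamma$, and let $\psi$ be a slope zero tensor of weight $m$. Below, $c$ denotes various nonzero constants.

Apply Lemma 2 to both $\psi$ and $\Theta$. At a vector $v$ where neither $\psi_p$ nor $\Theta_p$ vanishes, (4) shows that the linear forms $\frac1m\,d\log\psi_p$ and $\frac12\,d\log\Theta_p$ agree on the image of $Q_v$. This image is all of $T_p$. So the rational function $\psi_p^2/\Theta_p^m$ is constant. Since both tensors are parallel, we get $\psi^2=c\,\Theta^m$ on $X$.

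Let $N_j$ be the norm of $A_j$, viewed as a polynomial on $T_p=\bigoplus_jA_j\otimes\mathbb C$. The operator $P(v)$ is block diagonal for this decomposition, so (6) and F4 give
$$\Theta_p=c\prod_jN_j^{\,2n_j/r_j}.\tag{7}$$
The $N_j$ are irreducible of degrees $r_j$ and involve disjoint sets of variables. Unique factorization now gives $\psi_p=c\prod_jN_j^{\,mn_j/r_j}$.

The weight is recovered as $m=\deg\psi_p/n$. An irreducible factor of degree $r$ and multiplicity $k$ then corresponds to a factor of $\Omega$ of rank $r$ and dimension $kr/m$. By F3 and F4, these two numbers determine that factor. Hence the degrees and multiplicities determine $\Omega$.

### Part (b), and part (c) for semispecial tensors

Let $K_X$ be ample and let $\psi$ be semispecial. Then $\psi^2$ is a slope zero tensor of weight $2$. By what we have proved, $X=\Omega/\Gamma$ with $\Omega$ of tube type, and $\psi_p^2=c\prod_jN_j^{\,2n_j/r_j}$. All exponents in a square are even. Hence $r_j\mid n_j$ and $\psi_p=c\prod_jN_j^{\,n_j/r_j}$. As before, this factorization determines $\Omega$.

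Conversely, let $X=\Omega/\Gamma$ with $\Omega$ of tube type and $r_j\mid n_j$ for all $j$. Then $K_X$ is ample by (a). By (7), each $\Theta_p$ has exactly two square roots $\pm s_p$ in the fibre of $E_1$. Parallel transport commutes with squaring and preserves $\Theta$. So the lines $\mathbb Cs_p$ form a parallel, hence holomorphic, line subbundle $L\subset E_1$. Multiplication maps $L^{\otimes2}$ isomorphically onto $\mathcal O_X\cdot\Theta\cong\mathcal O_X$. The inclusion $L\hookrightarrow E_1$ is therefore a semispecial tensor, with $\eta=L^{-1}$.

### Part (d)

By (c), $\psi_p$ is the $m$-th power of a squarefree polynomial exactly when $n_j=r_j$ for all $j$. By F4 this means that every $\Omega_j$ is a disk. The last assertion of (d) follows from this and (b). ∎
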